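\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Large and moderate deviations for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithmic tail asymptotics of the positively and negatively step-reinforced random walks, from the scale of typical fluctuations up to scale $n$. The results hold for every reinforcement parameter and every step distribution with finite variance, with no regularity assumption on its tails. Deviations of order $n$ are exponentially unlikely if and only if the steps are bounded, and then the rate function is explicit. For unbounded steps, a single formula describes all deviations by a Gaussian part and one innovation that is copied many times. In the diffusive regime we also find the exact moment condition under which the normal approximation has vanishing relative error on a zone $o(n^\gamma)$. The proofs use a generating function for percolation on random recursive trees, a truncation of clusters, and changes of measure.

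\medskip\noindent{\it MSC2020 subject classifications:} 60F10; 60G50; 05C05
\end{abstract}

\section{Introduction and main results}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} chooses each of its $\pm1$ steps by consulting a uniformly chosen earlier step. Simon's algorithm \cite{Si} extends this rule to an arbitrary step distribution. It leads to the positively step-reinforced random walk \cite{B1} and to its negatively reinforced, or counterbalanced, version \cite{B2}. We treat the two together.

Fix $p\in(0,1)$ and $\eta\in\{1,-1\}$, and put $\alpha=1-p$. Let $X,X_1,X_2,\dots$ be i.i.d., with $m_k=\E X^k$ and $0<m_2<\infty$. Let $I_1=1$. For $i\ge2$ let $I_i$ be Bernoulli with parameter $p$ and let $U_i$ be uniform on $\{1,\dots,i-1\}$, all these variables being independent. Define
\[
Y_i=\begin{cases}X_i,& I_i=1,\\ \eta Y_{U_i},& I_i=0,\end{cases}
\qquad S_n=Y_1+\dots+Y_n .
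\]
A step with $I_i=1$ is an \emph{innovation}. The walk is positively reinforced if $\eta=1$ and negatively reinforced if $\eta=-1$. For $\eta=1$, a shift of $X$ only adds a drift, so \emph{we assume $m_1=0$ when $\eta=1$}. Set
\[
b=\frac{pm_1}{1-\eta\alpha},\qquad T_n=S_n-bn,\qquad
(\theta,\tau,\xi)=\begin{cases}(\alpha,\ 1,\ X^+),&\eta=1,\\ (\alpha/2,\ \sqrt6,\ |X|),&\eta=-1.\end{cases}
\]

The typical size $a_n$ of $T_n$ is $\sqrt n$, $\sqrt{n\log n}$ or $n^\theta$ according as $\theta<1/2$, $\theta=1/2$ or $\theta>1/2$. For $\theta<1/2$ it is known \cite{BR,B1,B2} that
\begin{equation}\label{clt}
\frac{T_n}{\sigma\sqrt n}\stackrel{d}{\to}N(0,1),\qquad \sigma^2=\frac{m_2-b^2}{1-2\eta\alpha}.
\end{equation}
Strong limit theorems are in \cite{HZ}. Hu \cite{Hu} proved that, if $\E|X|^3<\infty$, the Kolmogorov distance in \eqref{clt} is $O(\delta_n)$, where
\[
\delta_n=n^{-1/2}\ \ (\theta<1/3),\qquad \delta_n=n^{-1/2}\log n\ \ (\theta=1/3),\qquad \delta_n=n^{3\theta-3/2}\ \ (\theta>1/3).
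\]
Such a bound cannot resolve probabilities smaller than $\delta_n$. Our aim is to find $\P(T_n\ge x)$ when $x$ is much larger than $a_n$. Lower tails follow on replacing $X$ by $-X$.

For $w,t\ge0$ define
\[
G_n(w)=\sup_{\lambda\ge0}\{\lambda w-n(\lambda/\tau)^{1/\theta}\}
=\kappa\Big(\frac{\tau w}{n^\theta}\Big)^{1/(1-\theta)},\qquad \kappa=(1-\theta)\theta^{\theta/(1-\theta)},
\]
\[
Q_n(0)=0,\qquad Q_n(t)=\begin{cases}t^2/(2\sigma^2n),&\theta<1/2,\\ t^2/\big(4m_2n\log(e+n/t)\big),&\theta=1/2,\\ \infty,&\theta>1/2\end{cases}\qquad(t>0).
\]
The tail of the step distribution enters through
\[
\Pi_n(0)=1,\qquad \Pi_n(s)=n\,\E\Big[\Big(1\wedge\frac\xi s\Big)^{1/\theta}e^{-G_n(s/\xi)};\ \xi>0\Big]\quad(s>0).
\]

\begin{thm}\label{th1}
Let $x_n/a_n\to\infty$. Assume either that $\xi$ is unbounded and $x_n=O(n)$, or that $\theta\le1/2$ and $x_n=o(n)$. Then
\[
-\log\P(T_n\ge x_n)\sim J_n(x_n),\qquad
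J_n(x):=\inf_{0\le s\le x}\Big\{\log^+\frac1{\Pi_n(s)}+Q_n(x-s)\Big\}.
\]
Moreover, $J_n(x_n)\to\infty$ and $J_n(x_n)=o(n)$.
\end{thm}

\begin{rem}
The formula says that one innovation and its copies contribute $s$, and the other steps contribute $x-s$ at Gaussian cost. For i.i.d.\ sums, a principle of this kind holds for suitably regular heavy tails \cite{Na} and fails for light tails. Here it holds for every unbounded law, because copying a rare value is cheaper than sampling it again. It covers polynomial, lognormal, Weibull, Gaussian and lacunary tails alike.
\end{rem}

The remaining cases concern bounded $\xi$. Put
\[
\begin{array}{lll}
L(s,t)=-\log(1-se^t), & r(t)=e^{-t}, &\text{if }\eta=1,\\[1mm]
L(s,t)=s\sinh t+\log\dfrac{\sinh t}{\sinh(t-s\sinh t)},\quad & r(t)=\dfrac{t}{\sinh t},\quad &\text{if }\eta=-1,
\end{array}
\]
with the values at $t=0$ defined by continuity.

\begin{thm}\label{th2}
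Assume that $x^*:=\operatorname{ess\,sup}\xi<\infty$, and for $\lambda>0$ let
\[
\Lambda(\lambda)=-\log\Big(\frac1\alpha\int_0^{r(\lambda x^*)}\exp\Big\{-\frac p\alpha\E L(s,\lambda X)\Big\}ds\Big).
\]
\begin{enumerate}
\item[(a)] For $b<x<x^*$, we have $-n^{-1}\log\P(S_n\ge xn)\to\Lambda^*(x):=\sup_{\lambda>0}\{\lambda x-\Lambda(\lambda)\}>0$.
\item[(b)] If $\theta>1/2$, then $\ell=\lim_{\lambda\downarrow0}\Lambda(\lambda)^\theta/\lambda$ exists in $(0,\infty)$. If also $x_n/a_n\to\infty$ and $x_n=o(n)$, then $-\log\P(T_n\ge x_n)\sim G_n(x_n/\ell)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
{\rm(a)} For each $x>0$, $\P(T_n\ge xn)$ decays exponentially if and only if $\xi$ is bounded.

{\rm(b)} Suppose that $-\log\P(\xi\ge y)\sim cy^\beta$ as $y\to\infty$, where $c,\beta>0$. If $x_n/a_n\to\infty$ and $x_n=O(n)$, then
\[
-\log\P(T_n\ge x_n)\sim\min_{0\le s\le x_n}\big\{K(s/n^\theta)^\zeta+Q_n(x_n-s)\big\},
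\]
where $\zeta=\beta/(1+\beta(1-\theta))$ and $K=\min_{y>0}\{cy^\beta+\kappa(\tau/y)^{1/(1-\theta)}\}$.
\end{cor}

For instance, the positively reinforced walk with standard normal steps satisfies
\[
-\log\P(S_n\ge xn)\sim(p+\tfrac12)\,(\alpha^\alpha x\,n^p)^{2/(1+2p)},\qquad x>0 .
\]
However weak the reinforcement, the speed drops from $n$ to less than $n^{2/3}$.

Our last theorem concerns the probabilities themselves. It applies where $x^3\delta_n\to0$, which is the analogue of Cram\'er's range $x=o(n^{1/6})$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

\begin{thm}\label{th3}
Assume that $\theta<1/2$ and $\Var X>0$. Let $\gamma>0$ satisfy $n^{3\gamma}\delta_n=O(1)$, and put
\[
\beta=\frac{4\gamma}{(1-2\gamma)(1-2\theta)} .
\]
The following are equivalent.
\begin{enumerate}
\item[(i)] $\P(\pm T_n\ge x_n\sigma\sqrt n)\sim1-\Phi(x_n)$ for both signs and every sequence $0\le x_n=o(n^\gamma)$.
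\item[(ii)] $\E\exp(c|X|^\beta)<\infty$ for some $c>0$.
\end{enumerate}
\end{thm}

For i.i.d.\ sums the corresponding exponent is Linnik's $4\gamma/(1+2\gamma)$; see \cite{IL}. It is not the limit of $\beta$ as $p\to1$.

\begin{rem}
To our knowledge, earlier results on these questions concern reinforced variables with finitely many values. Large deviation principles were obtained for two-colour urns by Franchini \cite{Fr} and for reinforced chains on finite sets by Budhiraja and Waterbury \cite{BW}. The closest work is that of Bertoin and Mallein \cite{BM1,BM3}, who found $\Lambda$ for $\eta=1$ and finite support. That case of Theorem \ref{th2}(a) is essentially theirs, and Lemma \ref{gf} extends their formula to arbitrary cluster weights.

Cram\'er-type moderate deviations for the ERW are in \cite{FHM}. The papers \cite{FLM,FS} allow random step sizes, but in that model only the sign is remembered. That a large early fluctuation can reduce the speed of large deviations was observed by Jack and Harris \cite{JH} for a different, Gaussian model with memory.
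\end{rem}

Section \ref{s2} states the tools. The main one, Proposition \ref{upper}, is an exponential inequality in which whole clusters, rather than steps, are truncated. Section \ref{s3} derives the main results. The propositions are proved in Section \ref{s4} and the lemmas in the appendix.

Below, $C$ and $c$ denote positive constants that do not depend on $n$ and may change between occurrences. We write $u_n\sim v_n$ if $u_n/v_n\to1$, and $u_n\asymp v_n$ if this ratio stays between two positive constants. Dependence on $n$ is often suppressed.

\section{Technical tools and preliminary results}\label{s2}

\subsection{Martingales and randomly weighted sums}

Let $\E_i$ be the conditional expectation given $(I_l,U_l,Y_l)_{l\le i}$. Then
\begin{equation}\label{cond}
\E_if(Y_{i+1})=p\,\E f(X)+\frac\alpha i\sum_{l\le i}f(\eta Y_l).
\end{equation}
In particular $\E_iY_{i+1}-b=\eta\alpha T_i/i$. With $h_i=\prod_{l=i}^{n-1}(1+\eta\alpha/l)=(n/i)^{\eta\alpha}(1+O(1/i))$, this gives the usual martingale representation (cf.\ \cite{BR})
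\begin{equation}\label{mart}
T_n=h_mT_m+\sum_{i=m+1}^nh_i(Y_i-\E_{i-1}Y_i),\qquad 1\le m\le n .
\end{equation}
Since $|Y_i|$ has the law of $|X|$, it follows that $\E T_n^2\le Ca_n^2$ for $n\ge2$.

The edges $(U_i,i)$ with $I_i=0$ form a forest on $\{1,\dots,n\}$. It is bond percolation on a random recursive tree \cite{Ku}, and its clusters are rooted at the innovations. Let $N_j(n)$ be the size of the cluster rooted at $j$, and let $W_j$ be the sum of $\eta^{\rm depth}$ over its vertices. Both are $0$ if $I_j=0$. As in \cite{B2,Hu},
\[
S_n=\sum_jW_jX_j ,
\]
and the forest is independent of $(X_j)$. Given their vertex sets, the clusters are independent uniform recursive trees. We write $\Delta_k$ for the weight of such a tree of size $k$, taken independent of $X$. Thus $\Delta_k=k$ when $\eta=1$. We define $\xi_j$ from $X_j$ as $\xi$ is defined from $X$.

\subsection{Clusters of random recursive trees}

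\begin{lemma}\label{delta}
Let $\eta=-1$. Then $\Delta_k$ has the law of $k-2\lceil V_1+\dots+V_{k-1}\rceil$, with $V_i$ i.i.d.\ uniform on $[0,1]$. We have $\Delta_1=1$ and $\Delta_2=0$, and for $k\ge3$ the variable $\Delta_k$ is symmetric with variance $k/3$. For $k\ge2$ and real $t$,
\[
\E e^{t\Delta_k}\le e^{(k+1)t^2/6},\qquad \E e^{t\Delta_k}\le1+\tfrac12t^2\E\Delta_k^2+Ck^2t^4e^{Ckt^2}.
\]
\end{lemma}

\begin{lemma}\label{size}
For real $k>0$, $\E\#\{j:N_j(n)>k\}\le Cn(1\wedge k^{-1/\alpha})$. Also $\E W_j^2\le Cn^{2\theta}$, and there is $c_0\in(0,1)$ such that
\[
\P\big(W_j\ge c_0(n/j)^\theta\mid I_j=1\big)\ge c_0,\qquad j\le c_0n .
\]
If $\eta=-1$, the last bound also holds for $-W_j$.
\end{lemma}

\begin{lemma}\label{gf}
Let $c_k>0$, and let $A(s)=\sum_{k\ge1}c_ks^k/k$ have radius of convergence $r\in(0,\infty)$. Put
\[
M_n=\E\prod_{j\le n:\,I_j=1}c_{N_j(n)},\qquad \rho=\frac1\alpha\int_0^re^{-pA(s)/\alpha}ds .
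\]
Then $\sum_{l\ge1}M_lz^l\le n/p$ whenever $0<z\le\rho e^{-1/n}$. If $c_k\ge a^k$ for all $k$ and some $a>0$, then $M_n^{1/n}\to1/\rho$.
\end{lemma}

Let $G_n^+$ be the function $G_n$ of the case $\eta=1$.

\begin{lemma}\label{first}
Let $v\to\infty$, $v=o(n)$ and $G_n^+(k)\sim av$ with $a>0$. For all $\ep,B>0$ there is $K$ with the following property. For large $n$ there is an event $E$, determined by the forest at time $\lceil Kv\rceil$, such that
\[
\P(E)\ge e^{-(a+\ep)v},\qquad \P(N_1(n)<k\mid E)\le e^{-Bv}.
\]
\end{lemma}

We use the G\"artner--Ellis theorem in its one-sided form, which follows from the standard tilting argument \cite[Section 2.3]{DZ}. Suppose that $n^{-1}\log\E e^{\lambda Z_n}$ converges on $(0,\infty)$ to a finite differentiable function $\Lambda$. Then $-n^{-1}\log\P(Z_n\ge xn)\to\sup_{\lambda>0}\{\lambda x-\Lambda(\lambda)\}$ for $\Lambda'(0+)<x<\Lambda'(\infty)$.

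\subsection{Three exponential estimates}

Let $q(\lambda)$ equal $\sigma^2\lambda^2/2$, $m_2\lambda^2\log(1/\lambda)$ or $0$ according as $\theta<1/2$, $\theta=1/2$ or $\theta>1/2$. Put
\[
F_y(\lambda)=n(\lambda y/\tau)^{1/\theta}+nq(\lambda).
\]
Given $\lambda_*>0$, call the cluster rooted at $j$ \emph{heavy} if $\lambda_*N_j(n)^{\theta/\alpha}\xi_j>1$. Let $\xi^*$ be the largest $\xi_j$ among heavy clusters, or $0$ if there is none. Lemma \ref{size} gives
\begin{equation}\label{heavy}
\P(\xi^*>y)\le C\pi(y),\qquad \pi(y):=n\E\big[(1\wedge\lambda_*\xi)^{1/\theta};\ \xi>y\big].
\end{equation}

\begin{prop}\label{upper}
Fix $\ep,A>0$. Let $v\to\infty$, $v=o(n)$, $\lambda_*\to0$ and $y_0\to\infty$. For large $n$, all $x,y'>0$, all $y\ge y_0$ and all $\lambda\in(0,\lambda_*]$ with $F_y(\lambda)\le Av$,
\begin{align*}
\P(T_n\ge x,\ \xi^*\le y)&\le Cv\,e^{-\lambda x+(1+\ep)F_y(\lambda)}+2e^{-2v},\\
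\P(T_n\ge x,\ y'<\xi^*\le y)&\le Cv\,(1\wedge\pi(y'))\,e^{-\lambda x+(1+\ep)F_y(\lambda)}+2e^{-2v}.
\end{align*}
If $\xi$ is bounded, then $\limsup_nn^{-1}\log\E e^{\lambda T_n}\le C(\lambda^{1/\theta}+q(\lambda))$ for all small $\lambda>0$.
\end{prop}

The prefactor is $v$ rather than a power of $n$. This is what allows Theorem \ref{th1} to cover probabilities that tend to zero arbitrarily slowly.

\begin{prop}\label{lower}
Put $T_n'=T_n-W_1X_1$. Let $v\to\infty$, $v=o(n)$ and $G_n(w)\sim av$ with $a>0$.
\begin{enumerate}
\item[(a)] If $\theta\le1/2$ and $Q_n(t)\sim a'v$ with $a'>0$, then $\P(W_1\ge w,\,T_n'\ge t)\ge e^{-(a+a'+o(1))v}$.
\item[(b)] If $\theta>1/2$ and $t/w\to\infty$, then $\P(W_1\ge w,\,T_n'\ge-t)\ge e^{-(a+o(1))v}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{mgf}
Assume that $\theta<1/2$ and $\E X^4<\infty$. Let $\lambda_0=\lambda_0(n)>0$ and $\omega_i=\lambda_0(n/i)^\theta$, and suppose that $\sum_{i\le n}\omega_i^3\to0$. There is $\delta>0$ such that the increasing events
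\[
\Omega_m=\{\omega_{i\vee m}(1+|Y_i|)\le\delta\text{ for all }i\le n\}
\]
satisfy, for large $n$ and uniformly in $0\le\lambda\le3\lambda_0$ and $1\le m\le n/2$,
\begin{align}
\E[e^{\lambda T_n};\Omega_1]&=e^{\lambda^2\sigma^2n/2+o(1)},\label{mgf1}\\
\E[e^{\lambda T_n};\Omega_{2m}\setminus\Omega_m]&\le e^{\lambda^2\sigma^2n/2+Cm}\,\P(\omega_m(1+|X|)>\delta).\label{mgf2}
\end{align}
\end{prop}

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorem \ref{th1}}

Write $x=x_n$ and $v=J_n(x)$, and fix a small $\ep>0$. The constant $C_\theta$ depends only on $\theta$. We use the homogeneity of $G_n$, and the bound $Q_n(ct)\le c^3Q_n(t)$ for $c\ge1$.

\medskip\noindent{\bf Step 1}: We show that
\begin{equation}\label{small}
v\to\infty,\qquad v=o(G_n(x)),\qquad v=o(x).
\end{equation}
Replacing the exponent $1/\theta$ by $2\wedge(1/\theta)$ and using $x/a_n\to\infty$, we get
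\begin{equation}\label{rare}
n\E\big(1\wedge\xi/(cx)\big)^{1/\theta}\to0\qquad\text{for every }c>0 .
\end{equation}
Hence $\sup_{s\ge x/2}\Pi_n(s)\to0$. Also $Q_n(x/2)\to\infty$, so $v\to\infty$.

Note that $G_n(x)\to\infty$, and that $nx^{-1/\theta}$ is a constant times a power of $G_n(x)$. If $\xi$ is unbounded, then for each fixed $y$ and large $n$,
\[
\Pi_n(x)\ge\P(\xi\ge y)\,n(y/x)^{1/\theta}e^{-G_n(x/y)} .
\]
So $v\le(y^{-1/(1-\theta)}+o(1))G_n(x)$, and $y$ is arbitrary. If instead $\theta\le1/2$ and $x=o(n)$, then $v\le Q_n(x)=o(G_n(x))$. Finally $G_n(x)\le Cx$, since $x=O(n)$.

\medskip\noindent{\bf Step 2}: We prove the upper bound on the probability. Put $\theta'=\theta\vee\frac12$, $A=1/(1-\theta')$ and $\lambda_*=Av/x$. Define $y_0$ by $G_n(\ep x/y_0)=v$. By \eqref{small}, $\lambda_*\to0$ and $y_0\to\infty$. Let $y_l=(1+\ep)^ly_0$, and let $l_*$ be the first $l\ge0$ with $G_n(x/y_l)\le1$. Then $l_*=O(\log v)$.

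For $0<s\le x$ we have $1\wedge\lambda_*\xi\le Av(1\wedge\xi/s)$, and therefore
\begin{equation}\label{piPi}
\pi(y)\le(Av)^{1/\theta}e^{G_n(s/y)}\Pi_n(s).
\end{equation}
As $\Pi_n(x)\le e^{-v}$, \eqref{heavy} and \eqref{piPi} give $\P(\xi^*>y_{l_*})\le Cv^{1/\theta}e^{-v}$.

It remains to treat the events $E_0=\{\xi^*\le y_0\}$ and $E_l=\{y_{l-1}<\xi^*\le y_l\}$, $1\le l\le l_*$. Fix $l$, write $F=F_{y_l}$, and set
\[
s(\lambda)=\frac{n(\lambda y_l/\tau)^{1/\theta}}{\theta\lambda},\qquad t(\lambda)=\frac{2nq(\lambda)}\lambda .
\]
Direct calculation gives, uniformly for $\lambda\le\lambda_*$,
\begin{equation}\label{dual}
F(\lambda)\le\theta'\lambda(s+t),\qquad \lambda(s+t)-F(\lambda)=G_n(s/y_l)+nq(\lambda),\qquad nq(\lambda)=(1+o(1))Q_n(t).
\end{equation}

If $(1+\ep)(s+t)\le x$ at $\lambda_*$, take $\lambda=\lambda_*$. Then $F(\lambda)\le Av$ and $\lambda x-(1+\ep)F(\lambda)\ge v$.

Otherwise choose $\lambda\in(0,\lambda_*)$ such that $\bar s=(1+\ep)s$ and $\bar t=(1+\ep)t$ add up to $x$. Again $F(\lambda)\le Av$, and \eqref{dual} gives
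\[
\lambda x-(1+\ep)F(\lambda)\ge(1-C_\theta\ep)R,\qquad R:=G_n(\bar s/y_{l-1})+Q_n(\bar t).
\]
If $l=0$, then either $\bar s\ge\ep x$ and $R\ge v$, or $R\ge(1-\ep)^3Q_n(x)\ge(1-\ep)^3v$. If $l\ge1$, then \eqref{piPi} and the definition of $v$ give
\[
v\le\log^+(1/\Pi_n(\bar s))+Q_n(\bar t)\le\log^+(1/\pi(y_{l-1}))+R+O(\log v).
\]
In all cases Proposition \ref{upper} yields $\P(T_n\ge x,E_l)\le\exp\{-(1-C_\theta\ep)v+O(\log v)\}$, uniformly in $l$. Summing over $l$ and letting $\ep\to0$ gives $\P(T_n\ge x)\le e^{-(1+o(1))v}$.

\medskip\noindent{\bf Step 3}: We prove the lower bound. Choose $s\in[0,x]$ such that
\[
h+Q_n(t)\le v+1,\qquad\text{where } t=x-s,\quad h=\log^+(1/\Pi_n(s)).
\]
We may pass to subsequences. So we assume that one of the three cases below holds for all $n$, and that the bounded ratios needed for Proposition \ref{lower} converge. The pair $(W_1,T'_n)$ is independent of $X_1$. Using the symmetry of $\Delta_k$ when $\eta=-1$, we get
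\begin{equation}\label{seed}
\P(T_n\ge wy+t')\ge\P(\xi\ge y)\,\P(W_1\ge w,\ T_n'\ge t'),\qquad w>1,\ y>0,\ t'\in\mathbb R .
\end{equation}

\emph{Case 1: $s\le\ep x$.} Then $\theta\le1/2$ and $v\le Q_n(x)\le(1-\ep)^{-3}(v+1)$. Use \eqref{seed} with $t'=x$, with $G_n(w)=\ep v$, and with a fixed $y$ such that $\P(\xi\ge y)>0$. Proposition \ref{lower} gives $\P(T_n\ge x)\ge e^{-(1+C_\theta\ep)v}$.

If $s>\ep x$, then $\Pi_n(s)=e^{-h}$ by \eqref{rare}. Let $B$ be the event $\{n(1\wedge\xi/s)^{1/\theta}>e^{\ep v}\}$.

\emph{Case 2: $s>\ep x$, and $B^c$ contributes at least half of $\Pi_n(s)$.} Then $\E e^{-G_n(s/\xi)}\ge e^{-h-\ep v}/2$, and the values $G_n(s/\xi)>3v$ make a negligible contribution. Splitting the other values into unit intervals, we find an integer $g\in[1,3v+1]$ with
\[
\P(G_n(s/\xi)\le g)\ge e^{g-h-2\ep v}.
\]
Define $w$ by $G_n(w)=g+\ep v$, and apply \eqref{seed} with $y=s/w$ and with $(1+\ep)w$ in place of $w$. If $\theta\le1/2$, choose $t'\ge t$ with $Q_n(t')=Q_n(t)+\ep v$. If $\theta>1/2$, then $s=x$ and we choose $t'=-\ep x$; here $x/w\to\infty$ by \eqref{small}. Either way Proposition \ref{lower} gives
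\[
\P(T_n\ge x)\ge\exp\{-h-Q_n(t)-C_\theta\ep v\}.
\]

\emph{Case 3: $s>\ep x$, and $B$ contributes at least half of $\Pi_n(s)$.} With $c_0$ from Lemma \ref{size}, consider the independent events
\[
D_j=\{I_j=1,\ c_0(n/j)^\theta\xi_j\ge2x\},\qquad j\le c_0n .
\]
By \eqref{rare}, $\sum_j\P(D_j)\to0$. On the other hand,
\[
\sum_j\P(D_j)\ge p\,\E\big\lfloor c_0n\wedge n(c_0\xi/2x)^{1/\theta}\big\rfloor\ge c\,n\E[(1\wedge\xi/s)^{1/\theta};B]\ge ce^{-h}.
\]
Here we used $s>\ep x$, and the fact that the argument of the integer part tends to infinity on $B$.

Condition on $D_j$. Then $W_jX_j\ge2x$ with probability at least $c_0$. Another $D_i$ occurs with probability $o(1)$. The variable $T_n-W_jX_j$ does not involve $X_j$, and its second moment given $I_j=1$ is $O(a_n^2)$. So it is below $-x$ with probability $o(1)$. Hence $\P(T_n\ge x)\ge\frac{c_0}2\sum_j\P(D_j)\ge ce^{-v}$.

Since $\ep$ is arbitrary, the three cases complete the proof. \qed

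\subsection{Proof of Theorem \ref{th2}}

{\bf Step 1}: We claim that $L(s,t)=\sum_k\E e^{t\Delta_k}s^k/k$, with radius of convergence $r(t)$. This is clear for $\eta=1$. For $\eta=-1$, put $w_\pm(s)=\sum_k\E e^{\pm t\Delta_k}s^{k-1}$. Deleting the edge $(1,2)$ splits a uniform recursive tree of size $k$ into two trees. The size of the first is uniform on $\{1,\dots,k-1\}$, and given the sizes they are independent uniform recursive trees. Hence $w_+'=w_-'=w_+w_-$ and $w_\pm(0)=e^{\pm t}$. The solution is
\[
w_\pm(s)=\sinh t\,\big(\coth(t-s\sinh t)\pm1\big),
\]
and integrating $w_+$ proves the claim.

Apply Lemma \ref{gf} with $c_k=\E e^{\lambda\Delta_kX}\ge e^{-\lambda k|m_1|}$. Then $A(s)=\E L(s,\lambda X)$ has radius $r(\lambda x^*)$, so $n^{-1}\log\E e^{\lambda S_n}\to\Lambda(\lambda)$.

\medskip\noindent{\bf Step 2}: We prove (a). To see that $\Lambda$ is differentiable, substitute $s=ur(\lambda x^*)$. It suffices to bound $\partial_\lambda L(ur(\lambda x^*),\lambda X)$ uniformly in $u\in[0,1)$ and $X$, for $\lambda$ in a compact subset of $(0,\infty)$.

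For $\eta=1$ we have $L=-\log(1-ue^{-D})$ with $D=\lambda(x^*-X)$. For $\eta=-1$, put $\psi=-\log r$, $t=\lambda X$ and $D=\psi(\lambda x^*)-\psi(t)$. Then
\[
L=-\log(1-ue^{-D})+s\sinh t+\psi(t)-\psi(t-s\sinh t),
\]
and the last three terms are smooth. In both cases $|\partial_\lambda D|\le CD$. For $\eta=-1$ this holds because $|(t\psi'(t))'|\le C\psi'(t)$ on bounded subsets of $[0,\infty)$. Thus $|\partial_\lambda\log(1-ue^{-D})|\le CD/(e^D-1)\le C$, as required.

Proposition \ref{upper} gives $\Lambda'(0+)\le b$. Since $L\ge0$, we have $\Lambda(\lambda)\ge\log(\alpha/r(\lambda x^*))$, so $\Lambda'(\infty)\ge x^*$. The G\"artner--Ellis theorem now gives (a).

\medskip\noindent{\bf Step 3}: We prove (b). Here $\eta=1$, $\theta=\alpha$ and $b=0$. By \eqref{mart} and Jensen's inequality, $\E e^{\lambda T_n}\ge\E e^{\lambda h_mT_m}$. Taking $m\sim un$ gives $\Lambda(\lambda)\ge u\Lambda(u^{-\alpha}\lambda)$ for $0<u<1$. So $\lambda^{-1/\alpha}\Lambda(\lambda)$ is nonincreasing. It is positive for large $\lambda$, and bounded by Proposition \ref{upper}. Therefore $\ell\in(0,\infty)$ exists, and $\Lambda^*(z)\sim\kappa(z/\ell)^{1/(1-\alpha)}$ as $z\downarrow0$.

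Put $x=x_n$ and $v=G_n(x/\ell)$, so that $v\to\infty$ and $v=o(n)$. The $c_k$ are nondecreasing and at least $1$, so $M_n=\E e^{\lambda T_n}$ is nondecreasing in $n$. With $z=e^{-\Lambda(\lambda)-1/n}$, Lemma \ref{gf} gives $M_nz^n/(1-z)\le n/p$. Hence
\[
\E e^{\lambda T_n}\le(e/p)(1+n\Lambda(\lambda))e^{n\Lambda(\lambda)} .
\]
Markov's inequality at the maximizer of $\lambda x-n(\ell\lambda)^{1/\alpha}$ gives $\P(T_n\ge x)\le e^{-(1+o(1))v}$.

For the lower bound let $m=\lceil Kv\rceil$. Then $x/(mh_m)$ tends to the number $z_K$ with $\kappa(z_K/\ell)^{1/(1-\alpha)}=1/K$. By (a), if $K$ and then $n$ are large,
\[
\P(h_mT_m\ge(1+\ep)x)\ge e^{-(1+C_\theta\ep)v}.
\]
On this event $\sum_{l\le m}|Y_l|\le2mx^*$, so \eqref{cond} gives $\E_mY_i^2\le Cm$ for $i>m$. The sum in \eqref{mart} therefore has conditional mean $0$ and conditional variance at most $Cm^2h_m^2\le Cx^2$. By Cantelli's inequality it exceeds $-\ep x$ with conditional probability at least $c>0$. This proves (b). \qed

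\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorems \ref{th1} and \ref{th2}(a). For (b), put $z=s/n^\theta$. For $s,y\ge1$,
\[
\P(\xi\ge y)e^{-\kappa(\tau z/y)^{1/(1-\theta)}}\le z^{1/\theta}\Pi_n(s)\le\E\big[\xi^{1/\theta}e^{-\kappa(\tau z/\xi)^{1/(1-\theta)}}\big].
\]
Laplace's method gives $-\log\Pi_n(s)\sim Kz^\zeta$ as $z\to\infty$, uniformly in $n$. For bounded $z$, both $\log^+(1/\Pi_n(s))$ and $Kz^\zeta$ are bounded. Now apply Theorem \ref{th1}.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

{\bf Step 1}: Assume (i). By a diagonal argument there is $c_1>0$ such that, for $x=c_1n^\gamma$ and all large $n$, both probabilities in (i) are at most $2(1-\Phi(x))$. Put $s=x\sigma\sqrt n$. Theorem \ref{th1} gives $\Pi_n(s)\le e^{-x^2/3}$. Define $y_n$ by $G_n(s/y_n)=x^2/6$. Then $y_n$ is a constant times $n^{(1-2\gamma)(1-2\theta)/2}$, and
\[
\P(\xi\ge y_n)\le n^Ce^{x^2/6}\Pi_n(s)\le e^{-x^2/7}=e^{-cy_n^\beta}.
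\]
As $y_{n+1}/y_n\to1$ and the same argument applies to $-X$, (ii) follows.

\medskip\noindent{\bf Step 2}: Now assume (ii). It suffices to treat the upper tail, and by \eqref{clt} we may assume $x=x_n\to\infty$. Put $t=x\sigma\sqrt n$ and $\lambda_0=x/(\sigma\sqrt n)$. Then $\sum_i\omega_i^3\asymp x^3\delta_n\to0$, so Proposition \ref{mgf} applies. We first use the singleton clusters to smooth the law of $T_n$.

Consider the block of the last $\lfloor un\rfloor$ indices, where $u=p/12$. Outside an event of probability $e^{-cn}$, it contains at least $pun/2$ innovations, and at most $3u^2n$ indices $i$ with $U_i$ in the block. So the event $\mathcal A$ that it contains at least $c_2n$ singleton clusters, where $c_2=pu/4$, satisfies $\P(\mathcal A^c)\le e^{-cn}$.

Let $E$ be $\Omega_1$, or $\Omega_{2m}\setminus\Omega_m$ with $m\le x^2$, and suppose that $\P(E\cap\mathcal A)>0$. Let $\P_E$ have density proportional to $e^{\lambda_0T_n}1_{E\cap\mathcal A}$. With $f(z)=e^{-\lambda_0(z-t)}1_{\{z\ge t\}}$,
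\begin{equation}\label{tilt}
\P(T_n\ge t,\ E\cap\mathcal A)=e^{-x^2}\,\E[e^{\lambda_0T_n};E\cap\mathcal A]\ \E_Ef(T_n).
\end{equation}
Let $\mathcal H$ be generated by the forest and by all steps except the last $\lceil c_2n\rceil$ singletons. Under $\P_E$ and given $\mathcal H$, the values $X_j$ of these singletons are independent. Their densities with respect to the law of $X$ are proportional to $e^{\lambda_0y}1_{\{\omega_j(1+|y|)\le\delta\}}$. Uniformly, their variances tend to $\Var X$ and their third absolute moments are bounded.

Put $R=\E_E(T_n\mid\mathcal H)$ and $a^2=c_2\Var X/\sigma^2$. Then $s^2:=\Var_E(T_n\mid\mathcal H)\sim a^2\sigma^2n$. Since $f$ has total variation $2$, the classical Berry--Esseen theorem gives, uniformly,
\begin{equation}\label{smooth}
\begin{split}
\E_E(f(T_n)\mid\mathcal H)&=\int_0^\infty e^{-\lambda_0z}\phi\Big(\frac{t+z-R}s\Big)\frac{dz}s+O(n^{-1/2})\\
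&=\frac1{ax}\Big\{\phi\Big(\frac{R-t}{a\sigma\sqrt n}\Big)+o(1)\Big\}.
\end{split}
\end{equation}

\medskip\noindent{\bf Step 3}: Take $E=\Omega_1$. By the Cauchy--Schwarz inequality, \eqref{mgf1} remains true on $\Omega_1\cap\mathcal A$ for $\lambda\le3\lambda_0/2$. Hence, under $\P_E$, the moment generating function of $(T_n-t)/(\sigma\sqrt n)$ converges to that of $N(0,1)$. The conditional law of $(T_n-R)/(\sigma\sqrt n)$ given $\mathcal H$ converges uniformly to $N(0,a^2)$. Comparing characteristic functions, $(R-t)/(\sigma\sqrt n)$ converges to $N(0,1-a^2)$. So \eqref{smooth} gives $x\E_Ef(T_n)\to\phi(0)$, and \eqref{tilt} gives
\[
\P(T_n\ge t,\ \Omega_1\cap\mathcal A)\sim\frac{e^{-x^2/2}}{x\sqrt{2\pi}}\sim1-\Phi(x).
\]

\medskip\noindent{\bf Step 4}: We show that $\Omega_1^c$ is negligible. The choice of $\beta$ gives
\[
\omega_i^{-\beta}=A_nx^2(i/x^2)^{\theta\beta},\qquad A_n:=\sigma^\beta(n^\gamma/x)^{2/(1-2\gamma)}\to\infty .
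\]
The hypothesis on $\gamma$ implies $\gamma+\theta\le1/2$, which is equivalent to $\theta\beta\le1$. Thus $\omega_m^{-\beta}\ge A_nm$ for $m\le x^2$. By (ii), \eqref{mgf2}, \eqref{tilt} and \eqref{smooth},
\[
\P\big(T_n\ge t,\ (\Omega_{2m}\setminus\Omega_m)\cap\mathcal A\big)\le Cx^{-1}e^{-x^2/2}e^{Cm-cA_nm}.
\]
The sum over $m=1,2,4,\dots$ with $m\le x^2$ is $o(1-\Phi(x))$. For the first power of two $m>x^2$,
\[
\P(\Omega_m^c)\le C\sum_{i\ge1}\exp\{-cA_nx^2(1\vee i/x^2)^{\theta\beta}\}\le Cx^2e^{-cA_nx^2}.
\]
This and $\P(\mathcal A^c)$ are also $o(1-\Phi(x))$, which proves (i). \qed

\section{Proofs of Propositions \ref{upper}--\ref{mgf}}\label{s4}

\subsection{Proof of Proposition \ref{upper}}

Put $d=\theta/\alpha\in\{1,1/2\}$ and $u=(\lambda y/\tau)^{1/d}$. Then $F_y(\lambda)=nu^{1/\alpha}+nq(\lambda)$, so $u\to0$. All $o(1)$ terms below are uniform.

\medskip\noindent{\bf Step 1}: We estimate one cluster. Call $X$ \emph{admissible} for size $k$ if $\xi\le y$ or $\lambda_*k^d\xi\le1$. For admissible $X$ we have $\E(e^{\lambda\Delta_kX}\mid X)\le e^{1+ku}$; when $\eta=-1$ and $k\ge2$ this follows from Lemma \ref{delta}. We claim that there is a positive $\iota=o(1)$ such that, for all $k$,
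\begin{equation}\label{one}
\E[e^{\lambda\Delta_kX};X\text{ admissible}]\le1+\lambda m_11_{\{k=1\}}+\tfrac12\lambda^2m_2\E\Delta_k^2+\iota\lambda^2k^{2d}e^{ku}.
\end{equation}

For $\eta=1$, use $e^z\le1+z+\frac12z^2e^{z^+}$ with $z=\lambda kX$. Inadmissible values are positive and $m_1=0$, so $1+z$ contributes at most $1$. If $\xi\le\sqrt y$, then $e^{z^+}\le e^{ku/\sqrt y}\le1+e^{ku}/\sqrt y$. The admissible values with $\xi>\sqrt y$ contribute at most $\lambda^2k^2e^{1+ku}\E[X^2;\xi>\sqrt y]$ to the last term. This gives \eqref{one}.

For $\eta=-1$ and $k=1$, enlarge the admissible set to $\{\lambda X\le1\}$, and use the same inequality with dominated convergence. For $k\ge2$, use the second bound of Lemma \ref{delta} when $\xi\le\sqrt y$. Its remainder is at most $Ck\lambda^2X^2e^{ku}/y$, because $k\lambda^2X^2\le6ku/y$. For admissible $\xi>\sqrt y$, the first bound gives $\E(e^{\lambda\Delta_kX}\mid X)-1\le k\lambda^2X^2e^{1+ku}$. Again \eqref{one} follows.

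Take $K=0$ for the first inequality of the proposition. For the second, we may assume $\pi(y')>0$, and we take $K=1/\pi(y')$. Give an extra factor $1+K$ to each heavy cluster with $\xi_j>y'$. Define $p_k=\P(\xi>y',\,\lambda_*k^d\xi>1)$ and
\[
c_k=1+\lambda m_11_{\{k=1\}}+e_k,\qquad e_k=\tfrac12\lambda^2m_2\E\Delta_k^2+\iota\lambda^2k^{2d}e^{ku}+Kp_ke^{1+ku}.
\]
If $E$ is the event imposed on $\xi^*$, then independence of the clusters gives
\begin{equation}\label{prod}
(1+K)\,\E[e^{\lambda S_n}1_E\mid\text{vertex sets of the clusters}]\le\prod_jc_{N_j(n)}.
\end{equation}

\medskip\noindent{\bf Step 2}: We show that the number $\rho$ of Lemma \ref{gf} satisfies
\begin{equation}\label{rho}
-\log\rho\le b\lambda+(1+\ep)(u^{1/\alpha}+q(\lambda))+CK\pi(y')/n .
\end{equation}
Let $Z$ have density $\alpha^{-1}(1-s)^{p/\alpha}$ on $[0,1]$. Put $a=p\lambda m_1/\alpha$ and $s_0=e^{-(1+\delta)u}$, for a small fixed $\delta>0$. Restrict the integral defining $\rho$ to $[0,s_0]$ and use $e^{-z}\ge1-z$. This gives
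\[
\rho\ge\E e^{-aZ}-e^{|a|}\big(\P(Z>s_0)+\Sigma\big),\qquad \Sigma=\frac p\alpha\E\Big[\sum_k\frac{e_kZ^k}k;\ Z\le s_0\Big].
\]
Here $\P(Z>s_0)\le((1+\delta)u)^{1/\alpha}$. The first two moments of $Z$ give
\[
-\log\E e^{-aZ}=b\lambda-\frac{b^2\lambda^2}{2(1+2\alpha)}+O(|a|^3),
\]
and both sides vanish when $\eta=1$. Write $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ according to the three terms of $e_k$.

The series $\sum_k\E\Delta_k^2s^k/k$ equals $s/(1-s)^2$ for $\eta=1$, and $s+s^3/(3(1-s))$ for $\eta=-1$. Integrating,
\[
\Sigma_1\le\begin{cases}m_2\lambda^2/(2(1-2\eta\alpha)),&\theta<1/2,\\ m_2\lambda^2\log(1/(1-s_0))\le q(\lambda),&\theta=1/2,\\ C\lambda^2u^{1/\alpha-2}=Cu^{1/\alpha}/y^2,&\theta>1/2.\end{cases}
\]
On $\{Z\le s_0\}$ we have $Ze^u\le Z^{\delta/(1+\delta)}$, and hence $1-Ze^u\ge c(1-Z)$. So
\[
\Sigma_2\le C\iota\lambda^2\E[(1-Z)^{-2d};Z\le s_0],
\]
which is $o(1)$ times the bound for $\Sigma_1$. Finally, $\E Z^t\le Ct^{-1/\alpha}$ gives
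\[
\Sigma_3\le CK\sum_kp_kk^{-1-1/\alpha}\le CK\pi(y')/n .
\]
These estimates prove \eqref{rho} if $\delta$ is small enough.

For $K=0$, Steps 1 and 2 only require that $y$ be large and that $\lambda$ and $\lambda y$ be small. If $\xi$ is bounded, fix a large $y$, so that $E$ is certain. Then \eqref{prod}, \eqref{rho} and Lemma \ref{gf} give the last assertion of the proposition.

\medskip\noindent{\bf Step 3}: We extract the $n$th coefficient. Let $D_l$ be the number of singleton clusters at time $l$, minus $pl/(1+\alpha)$. It has bounded increments, and $\E_lD_{l+1}=(1-\alpha/l)D_l$. By Azuma's inequality, the event $\Omega=\{|D_n|\le C_0\sqrt{nv}\}$ satisfies $\P(\Omega^c)\le2e^{-2v}$ for a suitable $C_0$. Write
\[
\prod_jc_{N_j(l)}=e^{\lambda bl+\lambda m_1D_l}R_l ,
\]
where $R_l$ is the same product with $c_1$ replaced by $c_1e^{-\lambda m_1}$.

We have $R_{l+1}\ge e^{-Cv/n}R_l$. For $\eta=1$ this holds because $1\le c_1\le c_2\le\cdots$. For $\eta=-1$ we have $1\le c_2\le c_3\le\cdots$, as well as $Kp_1\le1/n$ and $\lambda^2\le Cv/n$. The last two bounds give $|\log(c_1e^{-\lambda m_1})|\le Cv/n$, which suffices.

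For $n\le l\le n+n/v$ we have $|\E_nD_l-D_n|\le|D_n|/v$. On $\Omega$ we have $|\lambda m_1D_n|\le Cv$. Jensen's inequality therefore gives, for these $l$,
\[
M_l\ge c\,e^{\lambda bl}M,\qquad M:=e^{-\lambda bn}\E\Big[\prod_jc_{N_j(n)};\Omega\Big].
\]
Let $F'=(1+\ep)F_y(\lambda)+C=O(v)$. By \eqref{rho}, if $C$ is large, Lemma \ref{gf} applies with $z=e^{-b\lambda-F'/n}$. Summing over these $l$ gives $c(n/v)Me^{-F'}\le n/p$, that is, $M\le Cve^{F'}$. Now use \eqref{prod} and Markov's inequality. \qed

\subsection{Proof of Proposition \ref{lower}}

{\bf Step 1}: Fix $K$, let $m=\lceil Kv\rceil$, and let $\P'$ be the law conditioned on any realization of the forest at time $m$. We show that, uniformly in this realization,
\begin{equation}\label{rest}
\P'(T_n'\ge t)\ge e^{-(a'+o(1))v}\ \text{ in case (a)},\qquad \P'(T'_n\ge-t)\to1\ \text{ in case (b)}.
\end{equation}
Replace $X_1$ by $0$, so that $T_n=T_n'$. The identities \eqref{cond} for $i\ge m$ and \eqref{mart} remain valid. In case (b) they give $\E'T_n^2\le Cm^2h_m^2\le Cw^2$, and Chebyshev's inequality applies.

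In case (a), put $H=\sum_{m<i\le n}h_i^2$. If $\theta<1/2$, then $H\sim n/(1-2\eta\alpha)$. If $\theta=1/2$, then $H\sim n\log(n/v)$, while $Q_n(t)\asymp v$ gives $\log(n/t)\sim\frac12\log(n/v)$. In both cases
\begin{equation}\label{H}
Q_n(t)\sim\frac{t^2}{2(m_2-b^2)H},\qquad m(n/m)^\theta=o(\sqrt{vH}).
\end{equation}
Let $g(y)=(-B)\vee y\wedge B$, and put
\[
\bar g=\frac{p\,\E g(X)}{1-\eta\alpha},\qquad V=\E g(X)^2-\bar g^2,\qquad \lambda=\frac{(1+\ep)t}{VH}.
\]
As $B\to\infty$, $V\to m_2-b^2>0$. Fix a large $B$. By \eqref{H}, $\lambda^2H\asymp v$ and $\lambda\max_{i\ge m}h_i\to0$. Define a probability measure by
\[
\frac{d\tP}{d\P'}=\prod_{i=m+1}^n\Big(1+\lambda h_i\big(g(Y_i)-\E_{i-1}g(Y_i)\big)\Big).
\]
Each factor is $1+o(1)$ uniformly. Since $\alpha<1$, induction in \eqref{cond} gives $\tE Y_i^2\le C$.

Let $R_i$ be either $\sum_{l\le i}(g(Y_l)-\bar g)$ or $\sum_{l\le i}(g(Y_l)^2-\E g(X)^2)$. Under $\tP$, for $i\ge m$, $R_{i+1}$ is the sum of $(1\pm\alpha/i)R_i$, a bounded martingale difference and a uniform $o(1)$. Solving this recursion gives
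\[
\tE|R_i|\le Cm(i/m)^\alpha+Ci/\sqrt m+o(i).
\]
So the $\P'$-conditional variance $v_i$ of $g(Y_i)$ satisfies $\tE|v_i-V|\le C(m/i)^p+o(1)$. Hence $H^{-1}\sum_{i>m}h_i^2v_i\to V$ in $L^1(\tP)$.

The change of measure raises the conditional mean of $Y_i$ by $\lambda h_i$ times the conditional covariance of $Y_i$ and $g(Y_i)$. This is at least $\lambda h_iv_i$, because $g(y)$ and $y-g(y)$ are nondecreasing. By \eqref{mart} and \eqref{H}, $T_n\ge(1-o(1))\lambda VH$ in $\tP$-probability. Thus $\tP(T_n\ge t)\to1$.

The relative entropy of $\tP$ with respect to $\P'$ is $\mathcal D=(1+o(1))\lambda^2VH/2$. The entropy inequality $\log\P'(E)\ge-(\mathcal D+\log2)/\tP(E)$ now gives \eqref{rest}, on letting $\ep\to0$ and $B\to\infty$.

\medskip\noindent{\bf Step 2}: Let $G_n^+(k)\sim a_1v$ with $a_1>0$. Combine \eqref{rest} with Lemma \ref{first}, choosing the exponent $B$ of that lemma larger than $a'$. In case (a) we obtain
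\begin{equation}\label{joint}
\P(N_1(n)\ge k,\ T'_n\ge t)\ge e^{-(a_1+a'+o(1))v}.
\end{equation}
In case (b) the same holds with $-t$ in place of $t$ and $a'=0$. This proves the proposition for $\eta=1$.

For $\eta=-1$, let $\lambda$ be the maximizer in the definition of $G_n(w)$, and put $k=3w/\lambda$. Then $w/k\to0$, and direct calculation gives
\[
G_n^+(k)=\frac{1-\alpha}{2-\alpha}G_n(w),\qquad \frac{3w^2}{2k}=\frac1{2-\alpha}G_n(w).
\]
By Lemma \ref{delta}, symmetry, and Cram\'er's moderate deviation theorem for bounded i.i.d.\ variables, every $N\ge k$ satisfies
\[
\P(\Delta_N\ge w)\ge\frac12\P\Big(\sum_{i<\lceil k\rceil}(1-2V_i)\ge w+1\Big)=e^{-(1+o(1))3w^2/(2k)}.
\]
Given the vertex sets of the clusters, $W_1$ is independent of $T'_n$. Multiplying this bound by \eqref{joint} completes the proof. \qed

\subsection{Proof of Proposition \ref{mgf}}

Note that $\omega_1\to0$ and $\sum_i\omega_i^2/i\le C\omega_1^2$.

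\medskip\noindent{\bf Step 1}: We construct a supermartingale. Put $e_i(y)=\omega_i(1+|y|)$. For a constant $A\ge1$, define
\[
f_i(y)=\tfrac12\lambda^2h_i^2(y-b)^2+Ae_i(y)^3,\qquad g_i(y)=\lambda h_i(y-b)+r_i(y),
\]
where $r_n=0$ and $r_i(y)=r_{i+1}(y)+(\alpha/i)(r_{i+1}+f_{i+1})(\eta y)$. Iterating this recursion,
\[
0\le r_i(y)\le C\sum_{i<l\le n}\frac{(l/i)^\alpha}l\max_\pm f_l(\pm y)\le C\big(e_i(y)^2+Ae_i(y)^3\big).
\]
For the cubic term we used $3\theta>\alpha$. For the quadratic term we used $h_l\asymp(n/l)^\alpha$ if $\eta=1$, and $h_l\le1$ if $\eta=-1$.

Let $\delta\le1/A$ and $\chi_i=e^{g_i}1_{\{e_i\le\delta\}}$. On $\{e_i\le\delta\}$ we have $|g_i|\le Ce_i$ and
\[
e^{g_i}=1+g_i+\tfrac12\lambda^2h_i^2(y-b)^2+O(e_i^3).
\]
Everywhere, $1+g_i+f_i\ge1-Ce_i+Ae_i^3$. The constants so far do not depend on $A$ or $\delta$. So we can fix $A$ such that, on all of $\mathbb R$,
\begin{equation}\label{chi}
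0\le1+g_i+f_i-\chi_i\le C_\delta e_i^3,\qquad |\chi_i-1|\le C_\delta e_i,\qquad |\chi_i-1-\lambda h_i(y-b)|\le C_\delta e_i^2 .
\end{equation}

Put $\Psi_k=\sum_{l\le k}g_k(Y_l)$, so that $\Psi_n=\lambda T_n$. By \eqref{cond}, for $i\ge2$,
\begin{equation}\label{Psi}
\Psi_i-\Psi_{i-1}=g_i(Y_i)-\E_{i-1}(g_i+f_i)(Y_i)+d_i,\qquad d_i=p\,\E(r_i+f_i)(X)\ge0 .
\end{equation}
Take expectations and sum. Since $\E(Y_i-b)^2=m_2-b^2+O(1/i)$,
\[
\sum_{i=2}^nd_i=\sum_{i=2}^n\E f_i(Y_i)-\E r_1(X)=\tfrac12\lambda^2\sigma^2n+o(1).
\]
Let $u_i=\E_{i-1}\chi_i(Y_i)$ and $\ell_i=\E_{i-1}(g_i+f_i)(Y_i)-\log u_i$. Then $\ell_i\ge0$, by \eqref{chi} and $\log u\le u-1$. From \eqref{Psi},
\begin{equation}\label{super}
e^{\lambda T_n}\prod_{i>k}1_{\{e_i(Y_i)\le\delta\}}=e^{\Psi_k}\prod_{i>k}\frac{\chi_i(Y_i)}{u_i}\,e^{d_i-\ell_i},\qquad 1\le k\le n .
\end{equation}
As $u_1=\E\chi_1(X)\to1$, the case $k=1$ gives the upper bound in \eqref{mgf1}. On $\Omega_{2m}\setminus\Omega_m$ we have $\Psi_{2m}\le Cm$, and $e_m(Y_i)>\delta$ for some $i\le2m$. So the case $k=2m$ and a union bound give \eqref{mgf2}.

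\medskip\noindent{\bf Step 2}: We prove the lower bound in \eqref{mgf1}. Let $\tP$ have density $\prod_{i\le n}\chi_i(Y_i)/u_i$. By \eqref{super} and Jensen's inequality, it suffices to show that $\sum_{i\ge2}\tE\ell_i\to0$.

Under $\tP$, every step before time $i$ satisfies $e_i(\pm Y_l)\le\delta$. Hence $u_i\ge e^{-C\delta}(1-o(1))$, while $\chi_i\le e^{C\delta}$. So $\chi_i/u_i\le1+C\delta$ for large $n$, with $C$ independent of $\delta$. Fix $\delta$ with $\alpha(1+C\delta)<1$. Induction in \eqref{cond} then bounds $\tE(1+|Y_i|)^4$ and $\tE\,\E_{i-1}(1+|Y_i|)^4$ by a constant.

By \eqref{chi}, the conditional means of $Y_i$ under $\tP$ and $\P$ differ by at most $C\omega_i$ in $L^2(\tP)$. So \eqref{mart}, applied at time $i$, gives
\[
(\tE T_i^2)^{1/2}\le C\Big(\sum_{l\le i}(i/l)^{2\theta}\Big)^{1/2}+C\sum_{l\le i}(i/l)^\theta\omega_l\le C(\sqrt i+i\omega_i).
\]
Using \eqref{chi} again,
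\[
\ell_i\le C\E_{i-1}e_i(Y_i)^3+C(u_i-1)^2,\qquad |u_i-1|\le C\omega_i|T_{i-1}|/i+C\E_{i-1}e_i(Y_i)^2 .
\]
Therefore $\tE\ell_i\le C(\omega_i^3+\omega_i^2/i)$, and the sum over $i$ tends to zero. \qed

\appendix
\section{Proofs of Lemmas \ref{delta}--\ref{first}}

\subsection{Proof of Lemma \ref{delta}}
The law, symmetry and variance of $\Delta_k$ are given in \cite[Section 2]{B2}. As the tree grows, $((k-1)\Delta_k)_{k\ge2}$ is a martingale started at $0$. Its increment from $j$ to $j+1$ takes two values at distance $2j$. Since $\sum_{j<k}j^2\le(k-1)^2(k+1)/3$, Hoeffding's lemma gives the first bound. That bound implies $\E\Delta_k^{2j}\le(Ck)^jj!$, and expanding $\E\cosh(t\Delta_k)$ gives the second. \qed

\subsection{Proof of Lemma \ref{size}}
A cluster of size $N$ at time $l$ grows with probability $\alpha N/l$. So the mean of $N(N+1)\cdots(N+r-1)$ is multiplied by $1+r\alpha/l$. It follows that $\E(N_j(n)^r\mid I_j=1)\asymp(n/j)^{r\alpha}$ for each integer $r\ge1$. Markov's inequality with $r>1/\alpha$, summed over $j$, gives the first assertion.

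The second follows from $\E\Delta_k^2\le k^{2\theta/\alpha}$. For the third, the Paley--Zygmund inequality gives $N_j(n)\ge c(n/j)^\alpha$ with probability at least $c$. This lower bound is at least $3$ when $j/n$ is small. If $\eta=-1$, the same inequality and Lemma \ref{delta} give $\P(\pm\Delta_k\ge c\sqrt k)\ge c$ for $k\ge3$. \qed

\subsection{Proof of Lemma \ref{gf}}
Put $\varphi=e^{pA/\alpha}$ and $A_k=A^{(k)}/(k-1)!$, so that $A_k(0)=c_k$ and $A_k'=kA_{k+1}$. Let $s(z)=\sum_{n\ge1}s_nz^n$ solve $s'=\alpha\varphi(s)$. Its coefficients are nonnegative, and $s_1=\alpha$.

The function $s$ continues analytically along $[0,\rho)$ and tends to $r$ at $\rho$. By Pringsheim's theorem, its radius of convergence is at least $\rho$. It is not larger, since $s(z)>r$ would make the series $\alpha\varphi(s(z))=s'(z)$ diverge.

Define $\Gamma_n(z)=\varphi(s)^n\prod_jA_{N_j(n)}(s)$, where $s=s(z)$. Differentiating,
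\[
\frac{\Gamma_n'}n=\varphi(s)^{n+1}\Big(pA_1\prod_jA_{N_j}+\sum_j\frac{\alpha N_j}nA_{N_j+1}\prod_{i\ne j}A_{N_i}\Big)=\E_n\Gamma_{n+1}.
\]
Hence $M_n=\E\Gamma_n(0)=\Gamma_1^{(n-1)}(0)/(n-1)!$. In other words,
\begin{equation}\label{series}
\sum_{n\ge1}M_nz^{n-1}=\varphi(s(z))A_1(s(z))=\frac\alpha p\varphi'(s(z)),\qquad 0\le z<\rho .
\end{equation}
Since $\log\varphi$ is convex, $\alpha(\rho-z)=\int_{s(z)}^rdu/\varphi(u)\le1/\varphi'(s(z))$. So the series \eqref{series} is at most $1/(p(\rho-z))$, which gives the first assertion and $\limsup M_n^{1/n}\le1/\rho$.

The series \eqref{series} dominates $\sum_jc_js(z)^{j-1}$ coefficientwise. Thus $M_{kn+l+1}\ge c_{k+l+1}s_n^k\alpha^l$ for $0\le l<n$. Letting $k\to\infty$ gives $\liminf_NM_N^{1/N}\ge(as_n)^{1/n}$ for each $n$. The upper limit of the right side is $1/\rho$. \qed

\subsection{Proof of Lemma \ref{first}}
Repeat the derivation of \eqref{series} with weights $e^{\lambda k}$ for the first cluster and $1$ for the others. This gives
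\[
\sum_{m\ge1}\E e^{\lambda N_1(m)}z^{m-1}=\frac{(1-z)^{\alpha-1}}{(1-z)^\alpha-(1-e^{-\lambda})},\qquad\lambda>0 .
\]
The only singularity in the open unit disc is a simple pole. Therefore
\[
m^{-1}\log\E e^{\lambda N_1(m)}\to-\log\big(1-(1-e^{-\lambda})^{1/\alpha}\big).
\]
This limit is due to Feng and Hoppe \cite{FH}, who studied the same Markov chain in another setting. It is differentiable, and is equivalent to $\lambda^{1/\alpha}$ at $0$. By the G\"artner--Ellis theorem, $-m^{-1}\log\P(N_1(m)\ge zm)$ converges for small $z>0$, and its limit is equivalent to $G_1^+(z)$ as $z\downarrow0$.

We have $k\sim c_1v^{1-\alpha}n^\alpha$, where $G_1^+(c_1)=a$. Let $m=\lceil Kv\rceil$ and
\[
E=\{N_1(m)\ge(1+3\delta)c_1K^{\alpha-1}m\}.
\]
If $\delta$ is small and $K$ is large, then $\P(E)\ge e^{-(a+\ep)v}$ for large $n$. Put $g_i=\prod_{l=i}^{n-1}(1+\alpha/l)$. On $E$ we have $(1-\delta)g_mN_1(m)\ge k$ for large $n$.

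Define $u_n=\delta/(2g_m)$ and $u_i=u_{i+1}+(\alpha/i)(1-e^{-u_{i+1}})$. Then $e^{-u_iN_1(i)}$ is a supermartingale. Moreover $u_i\le g_iu_n$ and $u_i\ge(1+\alpha/i)u_{i+1}(1-\alpha u_{i+1}/i)$. As $\alpha g_{i+1}/i=g_i-g_{i+1}$, it follows that $u_m\ge(\delta/2)(1-\delta/2)$. By Markov's inequality,
\[
\P\big(N_1(n)\le(1-\delta)g_mN_1(m)\mid N_1(m)\big)\le e^{-\delta^2N_1(m)/4}.
\]
On $E$ this is at most $\exp(-\delta^2c_1K^\alpha v/4)$, which is below $e^{-Bv}$ for large $K$. \qed

\end{document}
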